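\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\can}{{}^{\omega}2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\conc}{{}^\smallfrown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{When completeness implies invariant universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Analytic quasi-orders, Borel reducibility, completeness, invariant universality, orbit equivalence relations, Cohen reals}
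\subjclass[2020]{03E15, 03E35}

\begin{abstract}
Let $S$ be a complete analytic quasi-order and $E\subseteq S$ an analytic equivalence relation. We prove that $(S,E)$ is invariantly universal whenever $E$ is Borel, or is Borel reducible to the orbit equivalence relation of a Polish group action. This removes from the criterion of Camerlo, Marcone and Motto Ros every hypothesis on the reduction, including the one on stabilizers. In particular, every complete morphism relation between countable structures is invariantly universal. Assuming that there is a Cohen real over each $L[a]$, we determine the $E$ for which completeness always implies invariant universality: they are those which do not have perfectly many non-Borel classes. In $L$ the implication can fail even if all classes are Borel. Several questions of Camerlo, Marcone and Motto Ros are answered as applications.
\end{abstract}

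\maketitle

\section{Introduction}

Let $R$ and $S$ be binary relations on standard Borel spaces $X$ and $Z$. A \emph{reduction} of $R$ to $S$ is a Borel map $f\colon X\to Z$ such that $x\,R\,x'\iff f(x)\,S\,f(x')$ for all $x,x'\in X$. We write $R\leq_B S$ if a reduction exists, and $R\sim_B S$ if there are reductions in both directions. An analytic quasi-order $S$ is \emph{complete} if every analytic quasi-order reduces to it. The equivalence relation $S\cap S^{-1}$ is denoted by $E_S$.

Louveau and Rosendal \cite{LR} showed that complete analytic quasi-orders exist, and that embeddability between countable graphs is one of them. Friedman and Motto Ros \cite{FM} then realized each analytic quasi-order, up to $\sim_B$, as embeddability on a Borel class of graphs closed under isomorphism. Camerlo, Marcone and Motto Ros \cite{CMM} turned this property into a general notion.

\begin{defin}
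A \emph{pair} $(S,E)$ on $Z$ consists of an analytic quasi-order $S$ and an analytic equivalence relation $E\subseteq S$ on $Z$. It is \emph{invariantly universal} if every analytic quasi-order $R$ satisfies $R\sim_B S\res B$ for some $E$-invariant Borel set $B\subseteq Z$.
\end{defin}

If $(S,E)$ is invariantly universal then $S$ is complete, and an example in the introduction of \cite{CMM} shows that the converse can fail. The main result of that paper \cite[Theorem 4.2]{CMM} is a sufficient condition. It refers to a particular Borel set $\G$ of rigid, pairwise non-isomorphic trees on which embeddability is complete, and it asks for the following:
\begin{enumerate}[\quad(i)]
\item a reduction $f$ of embeddability on $\G$ to $S$;
\item that $f$ also reduce equality on $\G$ to $E$;
\item a reduction $g$ of $E$ to the orbit equivalence relation of a Borel action of a Polish group;
\item that the stabilizer of $g(f(G))$ be a Borel function of $G\in\G$.
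\end{enumerate}
Condition (i) just says that $S$ is complete. Conditions (ii) and (iv) have to be verified in each application, by an analysis of the isomorphisms and automorphisms of the objects $f(G)$. Calderoni and Motto Ros \cite{CM} observed that $g$ need only be defined on an invariant coanalytic set containing the range of $f$, and applied the criterion to groups. Quandles and fields are treated in \cite{BCM}, and invariant universality for epimorphisms between countable groups was recently proved in \cite{GP}. Both \cite{CM} and \cite{BCM} describe it as a general trend that the complete quasi-orders met in practice are invariantly universal. To our knowledge no general theorem of this kind was available. Even the case in which $E$ is equality is posed as a problem in \cite[Question 6.1]{CMM}.

We prove that (ii) and (iv) are superfluous, and that (iii) can be considerably relaxed. The conclusion is obtained in the following strong form, which is also the one given by the proof in \cite{CMM}.

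\begin{defin}
Let $(S,E)$ be a pair on $Z$, and $R$ a quasi-order on $X$. An \emph{exact copy} of $R$ in $(S,E)$ is a reduction $f$ of $R$ to $S$ which sends distinct points to $E$-inequivalent points, and whose range has Borel $E$-saturation. The pair is \emph{exactly universal} if every analytic quasi-order has an exact copy in it.
\end{defin}

Our results are as follows.
\begin{enumerate}[\quad(A)]
\item If $S$ is complete, then $(S,E)$ is exactly universal, and hence invariantly universal, whenever $E$ is Borel, or reduces to an orbit equivalence relation, or has closed classes, or has countable classes. This is deduced from a necessary and sufficient condition for exact universality (Theorem \ref{main}).
\item Assume that for every real $a$ there is a Cohen real over $L[a]$. For an analytic equivalence relation $E$, all pairs $(S,E)$ with $S$ complete are invariantly universal if and only if $E$ does not have perfectly many non-Borel classes (Theorem \ref{optimal}).
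\item The set-theoretic assumption in (B) cannot be omitted. It is independent of $\mathsf{ZFC}$ whether completeness implies invariant universality for all $E$ with Borel classes (Corollary \ref{independent}).
\end{enumerate}

The proof does not analyse a given reduction but replaces it, in two steps. A Baire category argument moves the reduction into a part of the space where $E$ is Borel. A diagonal argument then makes its values pairwise inequivalent. The second step is modelled on Myhill's use of the recursion theorem to show that many-one complete computably enumerable sets are one-one complete \cite{Myh}. For countable Borel equivalence relations, a passage from universality under reductions to universality under injective reductions appears in \cite{MSS}.

Section \ref{constr} contains these two constructions, Section \ref{secmain} proves (A), and Section \ref{secopt} proves (B) and (C). In Section \ref{secapp} we give applications, among them answers to Questions 6.1 and 6.2 of \cite{CMM} and to parts of Questions 6.3 and 6.4.

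\section{Preliminaries and notation}

We work in $\mathsf{ZFC}$ and refer to \cite{Kec} for descriptive set theory. We freely use that a set which is both analytic and coanalytic is Borel, that a function with analytic graph between standard Borel spaces is Borel, that injective Borel images of Borel sets are Borel, and that analytic sets have the Baire property. The last fact has the following consequence: given countably many analytic subsets of a Polish space, there is a dense $G_\delta$ set on which all of them are relatively open.

The sections of a set $A\subseteq X\times Y$ are written $A_x$, and $N_t$ is the basic open set determined by a finite sequence $t$. The $E$-saturation of a set $P$ is $[P]_E$. A \emph{partial transversal} for $E$ is a set of pairwise inequivalent points. An \emph{orbit equivalence relation} is one induced by a Borel action of a Polish group on a standard Borel space. The stabilizers of such an action are closed \cite[9.17]{Kec}. We need the following parametrized selection lemma, in which closed sets carry the Effros Borel structure.

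\begin{lemma}[{\cite[Lemma 4.1]{CMM}}]\label{cosets}
Let $\Sigma$ be a Borel map from a standard Borel space $X$ to the closed subgroups of a Polish group $H$. There is a Borel set $T\subseteq X\times H$ such that each $T_x$ contains exactly one point from each left coset of $\Sigma(x)$.
\end{lemma}

\begin{defin}
Let $E$ be an analytic equivalence relation on $Z$. A Borel map $f\colon X\to Z$ is \emph{tame} (for $E$) if the set
\[
E^f=\{(x,z)\in X\times Z\mid f(x)\,E\,z\}
\]
is Borel. We call $E$ \emph{generically tame} if every Borel map from a Polish space to $Z$ has a tame restriction to some comeager Borel set.
\end{defin}

If $g$ reduces $E'$ to $E$, then $(E')^f$ is the preimage of $E^{g\circ f}$ under $\mathrm{id}\times g$. Hence generic tameness passes downwards under $\leq_B$.

\begin{lemma}\label{exact}
Let $(S,E)$ be a pair, and let $f\colon X\to Z$ be a reduction of $R$ to $S$ sending distinct points to $E$-inequivalent points. Then $f$ is an exact copy if and only if it is tame. In that case $R\sim_B S\res B$ for $B=[f(X)]_E$.
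\end{lemma}

\begin{proof}
The projection to $Z$ maps $E^f$ injectively onto $B$, so $B$ is Borel if $f$ is tame. Conversely, let $B$ be Borel, and let $r\colon B\to X$ send $z$ to the unique $x$ with $f(x)\,E\,z$. The graph of $r$ is the converse of the analytic set $E^f$. So $r$ is Borel, and therefore so is $E^f$. Since $E\subseteq E_S$, the map $r$ reduces $S\res B$ to $R$.
\end{proof}

The maps $f$ and $r$ thus identify $(X,R)$ with the quasi-order induced by $S$ on $B/E$. In particular, exact universality implies the strong invariant universality considered in \cite{Mot}.

\section{Construction of sufficiently generic reductions}\label{constr}

The first construction produces reductions which avoid a given Borel subrelation. It relies on a parametrized form of Mycielski's theorem \cite{Myc}. We include a proof because we need the maps $k_c$ to be defined, and to have small range, for \emph{every} parameter $c$.

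\begin{lemma}\label{mycielski}
Let $F\subseteq\can\times(\can)^2$ be Borel. There is a Borel map $(c,x)\mapsto k_c(x)$ from $\can\times\can$ to $\can$ such that, for every $c$:
\begin{enumerate}[\quad(1)]
\item $k_c$ is injective and has nowhere dense range;
\item if $F_c$ is meager, then $(k_c(x),k_c(y))\notin F_c$ whenever $x\neq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate the clopen subsets of $(\can)^2$ as $V_0,V_1,\dots$. Call a set \emph{simple} if it has the form $O=\bigcup_n B_n\times V_n$ with each $B_n\subseteq\can$ Borel. For simple $O$ and clopen $V$, the sets $\{c\mid V\cap O_c=\emptyset\}$ and $\{c\mid V\subseteq O_c\}$ are Borel, the second by compactness.

Consider the sets $F$ for which there are simple sets $O,D^0,D^1,\dots$ such that, for all $c$, every $D^n_c$ is dense and $F_c$ agrees with $O_c$ on $\bigcap_nD^n_c$. This family contains the simple sets and is closed under countable unions. It is also closed under complements: replace $O$ by
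\[
O'=\bigcup_n\{c\mid V_n\cap O_c=\emptyset\}\times V_n,
\]
and add $O\cup O'$ to the list of the $D^n$. So it contains all Borel sets. Fix $O$ and $D^n$ for the given $F$. If $F_c$ is meager then the open set $O_c$ is empty, and so $F_c$ is disjoint from $\bigcap_nD^n_c$.

For each $c$ define $t_s\in{}^{<\omega}2$ by recursion on the length of $s\in{}^{<\omega}2$. Put $t_\emptyset=\emptyset$. Let $(t_s)_{s\in{}^{n+1}2}$ be the first family, in a fixed enumeration, such that
\begin{itemize}
\item $t_{s\conc i}$ extends $t_s\conc0\conc i$ for all $s\in{}^n2$ and $i<2$;
\item $N_{t_s}\times N_{t_{s'}}\subseteq D^0_c\cap\dots\cap D^n_c$ for all distinct $s,s'\in{}^{n+1}2$.
\end{itemize}
Such a family exists because the $D^j_c$ are dense and open, and it is a Borel function of $c$. Set $k_c(x)=\bigcup_nt_{x\res n}$. This is a continuous injection, and its compact range misses every $N_{t_s\conc1}$, which gives (1). For $x\neq y$ we have $(k_c(x),k_c(y))\in\bigcap_nD^n_c$, which gives (2).
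\end{proof}

\begin{theorem}\label{diagonal}
Let $S$ be a complete analytic quasi-order on $Z$, and let $G\subseteq S$ be a Borel binary relation. Every analytic quasi-order $R$ has a reduction $f$ to $S$ such that $(f(x),f(y))\notin G$ whenever $x\neq y$.
\end{theorem}

\begin{proof}
We may assume that $R$ lives on $\can$: identify its domain with a Borel subset of $\can$ and add the diagonal $\Delta$ of $(\can)^2$.

Fix an analytic set $V\subseteq\can\times(\can)^3$ whose sections $V_c$ include all analytic subsets of $(\can)^3$. Let $U_c$ be the reflexive and transitive closure of $\{(u,v)\mid(c,u,v)\in V_c\}$, and put
\[
(c,u)\,U\,(c',v)\iff c=c'\wedge u\,U_c\,v.
\]
This is an analytic quasi-order; it is a variant of the first complete quasi-order of \cite{LR}. Let $g$ reduce $U$ to $S$. The set
\[
F=\{(c,u,v)\mid (g(c,u),g(c,v))\in G\}
\]
is Borel, and $F_c\subseteq U_c$ for every $c$ because $G\subseteq S$. Apply Lemma \ref{mycielski} to $F$, and form the analytic set
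\[
Q=\{(c,k_c(x),k_c(y))\mid c\in\can,\ x\,R\,y\}.
\]

Now choose $e$ with $V_e=Q$. Then $U_e$ is the reflexive and transitive closure of $Q_e$. Since $k_e$ is injective, $Q_e$ is already transitive, so
\[
U_e=\Delta\cup\{(k_e(x),k_e(y))\mid x\,R\,y\}.
\]
This has two consequences. First, $k_e$ reduces $R$ to $U_e$, so that $f(x)=g(e,k_e(x))$ reduces $R$ to $S$. Second, $U_e$ is meager, because the range of $k_e$ is nowhere dense. Its subset $F_e$ is then meager too. By Lemma \ref{mycielski}(2), $(f(x),f(y))\notin G$ whenever $x\neq y$.
\end{proof}

The second construction gives a quasi-order which stays complete on every comeager set. In the language of \cite{KSZ}, it places the complete degree in the spectrum of the meager ideal. The idea of coding reals by their initial segments, modulo finitely many related pairs, is akin to Rosendal's construction of cofinal families of ideals \cite{Ros}.

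Consider the compact spaces
\[
Y=\prod_{n\in\omega}{}^n2,\qquad W=\prod_{n\in\omega}({}^n2\cup\{*\}).
\]
Let $\PP$ and $\PP^*$ be the sets of finite initial segments of elements of $Y$ and of $W$, ordered by extension. For $w\in W$ define a continuous map $h_w\colon\can\to Y$ by
\[
h_w(x)(n)=\begin{cases}x\res n&\text{if }w(n)=*,\\ w(n)&\text{otherwise.}\end{cases}
\]
We call $w$ \emph{good} if it takes the value $*$ infinitely often.

\begin{lemma}\label{star}
For every analytic quasi-order $R$ on $\can$ there is an analytic quasi-order $R^*$ on $Y$ such that $h_w$ reduces $R$ to $R^*$ for all good $w$.
\end{lemma}

\begin{proof}
Write $y\to y'$ if there are $x\,R\,x'$ such that, for every $n$, either $y(n)=y'(n)$ or $(y(n),y'(n))=(x\res n,x'\res n)$. This relation is analytic and reflexive. Let $R^*$ be its transitive closure. If $x\,R\,x'$ then clearly $h_w(x)\to h_w(x')$.

Conversely, suppose that $h_w(x)=y_0\to\dots\to y_m=h_w(x')$, where $y_i\to y_{i+1}$ is witnessed by $x_i\,R\,x_i'$. Let $I$ be the finite set consisting of $x$, $x'$ and all the $x_i$ and $x'_i$. Choose $n$ such that $w(n)=*$ and distinct elements of $I$ have distinct restrictions to $n$. We show by induction that $y_i(n)=v_i\res n$ for some $v_i\in I$ with $x\,R\,v_i$. Take $v_0=x$. If $y_{i+1}(n)=y_i(n)$, take $v_{i+1}=v_i$. Otherwise $y_i(n)=x_i\res n$, so $v_i=x_i$, and we take $v_{i+1}=x'_i$. At the end $v_m\res n=x'\res n$. Hence $v_m=x'$ and $x\,R\,x'$.
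\end{proof}

\begin{lemma}\label{generic}
\begin{enumerate}[(1)]
\item For every comeager $C\subseteq Y$ there is a good $w$ such that the range of $h_w$ is contained in $C$.
\item If $a$ is a real and $w$ is $\PP^*$-generic over $L[a]$, then $w$ is good and $h_w(x)$ is $\PP$-generic over $L[a]$ for every $x\in\can$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{filling} of $u\in\PP^*$ is an element of $\PP$ of the same length which agrees with $u$ wherever $u$ is not $*$. Thus $h_w(x)\res n$ is a filling of $w\res n$ for all $x$ and $n$.

Let $D\subseteq\PP$ be dense and closed under extension, and let $D^*$ consist of those $u\in\PP^*$ all of whose fillings lie in $D$. We check that $D^*$ is dense. Given $u$, list its fillings $p_1,\dots,p_m$, and choose successively $*$-free sequences $t_1\subseteq\dots\subseteq t_m$ with $p_i\conc t_i\in D$. Then $u\conc t_m\in D^*$.

If $w$ meets $D^*$, then every $h_w(x)$ meets $D$. Moreover, goodness amounts to meeting countably many dense sets. This proves (1). It also proves (2), since $D^*\in L[a]$ whenever $D\in L[a]$.
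\end{proof}

\section{The main theorem}\label{secmain}

We first exhibit some generically tame relations. That the relations in (b) and (d) below become Borel on large sets is known \cite[Theorems 4.26 and 4.27]{KSZ}; see also \cite{Dru}. We need to control the whole saturation, and give direct proofs. The one for (b) uses the coset argument of \cite{CMM}.

\begin{proposition}\label{tame}
An analytic equivalence relation $E$ on $Z$ is generically tame in each of the following cases:
\begin{enumerate}[\quad(a)]
\item $E$ is Borel;
\item $E$ is Borel reducible to an orbit equivalence relation;
\item all $E$-classes are closed in some Polish topology inducing the Borel structure of $Z$;
\item all $E$-classes are countable.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be Polish and $f\colon X\to Z$ Borel. Case (a) is immediate.

(b) We may assume that $E$ is itself induced by a Borel action of a Polish group $H$. Let $\Sigma(x)$ be the stabilizer of $f(x)$. For each basic open $O\subseteq H$ the set $\{x\mid\Sigma(x)\cap O\neq\emptyset\}$ is analytic. Choose a dense $G_\delta$ set $C$ on which all these sets are relatively open. Then $\Sigma\res C$ is Borel, and Lemma \ref{cosets} gives a Borel set $T\subseteq C\times H$ of coset representatives. The map $(x,\gamma)\mapsto(x,\gamma\cdot f(x))$ is injective on $T$ and has image $E^{f\res C}$. So this set is Borel.

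(c) Let $(O_n)$ be a basis for $Z$, and put $A_n=\{x\mid[f(x)]_E\cap O_n\neq\emptyset\}$. Choose a dense $G_\delta$ set $C$ on which the analytic sets $A_n$ are relatively open. As the classes are closed, $f(x)\,E\,z$ holds if and only if $\forall n\,(z\in O_n\Rightarrow x\in A_n)$. For $x\in C$ this is a Borel condition.

(d) The analytic set $E^f$ has countable sections, so it is covered by the graphs of countably many Borel maps $f_n\colon X\to Z$ \cite[35.13 and 18.10]{Kec}. Put $A_n=\{x\mid f(x)\,E\,f_n(x)\}$ and choose $C$ as in (c). Then $E^{f\res C}$ is the union of the graphs of the Borel maps $f_n\res(A_n\cap C)$.
\end{proof}

\begin{theorem}\label{main}
Let $(S,E)$ be a pair on a standard Borel space $Z$.
\begin{enumerate}[\quad(1)]
\item $(S,E)$ is exactly universal if and only if some complete analytic quasi-order has a tame reduction to $S$.
\item If $S$ is complete and $E$ is generically tame, then $(S,E)$ is exactly universal.
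\end{enumerate}
In particular, in each of the cases (a)--(d) of Proposition \ref{tame}, the pair $(S,E)$ is invariantly universal if and only if $S$ is complete.
\end{theorem}

\begin{proof}
(1) An exact copy of a complete quasi-order is a tame reduction by Lemma \ref{exact}. For the converse, let $f_0\colon X_0\to Z$ be a tame reduction of a complete $R_0$ to $S$. The relation
\[
G=\{(x,y)\in X_0^2\mid f_0(x)\,E\,f_0(y)\}
\]
is Borel by tameness, and $G\subseteq R_0$ because $E\subseteq S$. Given an analytic quasi-order $R$, Theorem \ref{diagonal} provides a reduction $k$ of $R$ to $R_0$ which sends distinct points to $G$-inequivalent points. Then $f=f_0\circ k$ reduces $R$ to $S$ and sends distinct points to $E$-inequivalent points. It is tame, since $E^f$ is the preimage of $E^{f_0}$ under $k\times\mathrm{id}$. By Lemma \ref{exact} it is an exact copy of $R$.

(2) Let $R$ be a complete analytic quasi-order on $\can$, and let $f\colon Y\to Z$ reduce the quasi-order $R^*$ of Lemma \ref{star} to $S$. Choose a comeager Borel $C\subseteq Y$ such that $f\res C$ is tame. By Lemma \ref{generic}(1) there is a good $w$ such that $h_w$ maps into $C$. Then $f\circ h_w$ is a tame reduction of $R$ to $S$, and (1) applies.
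\end{proof}

An exact copy in the restriction of a pair to an invariant Borel set is an exact copy in the pair itself. So the hypotheses are only needed locally.

\begin{corollary}\label{local}
Let $(S,E)$ be a pair. If there is an $E$-invariant Borel set $Z'$ such that $S\res Z'$ is complete and $E\res Z'$ is generically tame, then $(S,E)$ is exactly universal.
\end{corollary}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 4.2]{CMM} and uses only hypotheses (i) and (iii) of it. Corollary \ref{local} likewise contains the local version in \cite{CM}, since, as noted there, the invariant coanalytic set can be replaced by a Borel one by invariant separation.
\end{remark}

\begin{remark}
The same proofs work with analytic equivalence relations in place of analytic quasi-orders throughout. In Theorem \ref{diagonal} one takes for $U_c$ the equivalence relation generated, and in Lemma \ref{star} the relation $R^*$ is symmetric whenever $R$ is. Thus, if $F$ is a complete analytic equivalence relation and $E\subseteq F$ is generically tame, every analytic equivalence relation has an exact copy in $(F,E)$.
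\end{remark}

\section{Optimality}\label{secopt}

The relations in Proposition \ref{tame} all have Borel classes, while the counterexample of \cite{CMM} has many classes which are not Borel. We now show that this is the true dividing line. Say that $E$ has \emph{perfectly many non-Borel classes} if it has an uncountable Borel partial transversal none of whose points has a Borel class.

The next lemma is abstracted from that counterexample. We write $\leq_\RR$ for the usual order of the real line.

\begin{lemma}\label{obstruction}
Let $K$ be an uncountable Borel partial transversal for an analytic equivalence relation $E$ on $Z$. There is a complete analytic quasi-order $S\supseteq E$ with the following property: every $E$-invariant Borel set $B$ with $S\res B\sim_B{\leq_\RR}$ equals $[P]_E$ for some uncountable Borel $P\subseteq K$.
\end{lemma}

\begin{proof}
Fix a complete analytic quasi-order $R$ on $K$, and put
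\[
z\,S\,z'\iff z\,E\,z'\ \vee\ \exists k,k'\in K\,(z\,E\,k\wedge k\,R\,k'\wedge k'\,E\,z').
\]
Because $K$ is a partial transversal, $S$ is a quasi-order and $S\res K=R$. So $S$ is a complete analytic quasi-order.

If $B$ is as in the statement, then any two points of $B$ are $S$-comparable, and $B$ contains uncountably many $E$-classes. A point outside $[K]_E$ is comparable only with the members of its own $E$-class, so $B\subseteq[K]_E$. Now take $P=B\cap K$.
\end{proof}

\begin{proposition}\label{negative}
If $E$ has perfectly many non-Borel classes, then there is a complete analytic quasi-order $S\supseteq E$ such that no $E$-invariant Borel set $B$ satisfies $S\res B\sim_B{\leq_\RR}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{obstruction} to a set $K$ witnessing the hypothesis. If $B=[P]_E$ were Borel for some nonempty Borel $P\subseteq K$, then for $k\in P$ the analytic set $[k]_E=B\setminus[P\setminus\{k\}]_E$ would be coanalytic, and hence Borel.
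\end{proof}

For the converse we use the hypothesis
\begin{equation}\tag{$\mathsf C$}\label{C}
\text{for every real $a$ there is a Cohen real over $L[a]$.}
\end{equation}
It follows from Martin's axiom together with $\neg\mathsf{CH}$, and also from $\forall a\,(\omega_1^{L[a]}<\omega_1)$. The posets $\PP$ and $\PP^*$ are countable and atomless. So under \eqref{C} each of their conditions extends to a generic over $L[a]$.

Fujita \cite{Fuj} proved that every analytic set with Borel sections is Borel over a comeager set if and only if all $\boldsymbol\Sigma^1_2$ sets have the Baire property. This line was continued in \cite{Ike,Cha,Dru}, and the absoluteness argument in the next proof is of the kind used in those papers. Lemma \ref{generic}(2) lets us work with a single Cohen real instead of comeager many.

\begin{proposition}\label{dichotomy}
Assume \eqref{C}. Let $(S,E)$ be a pair, and let $f_0$ reduce a complete analytic quasi-order to $S$. Then either $(S,E)$ is exactly universal, or the range of $f_0$ contains an uncountable Borel partial transversal for $E$ none of whose points has a Borel class.
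\end{proposition}

\begin{proof}
We may assume that the pair lives on $\can$. Fix a complete $R$ on $\can$. By composition we obtain a reduction $f\colon Y\to\can$ of $R^*$ to $S$ whose range is contained in that of $f_0$. Put $A=E^f$. Choose a tree $T$ such that $(y,z)\in A$ if and only if the section tree $T(y,z)$ is ill-founded, and let $a$ be a real coding $T$.

For $\omega\leq\alpha<\omega_1$, let $A^\alpha\supseteq A$ be the Borel set of those $(y,z)$ for which $T(y,z)$ is not well-founded of rank less than $\alpha$. Let $\Phi(y,\alpha)$ be the statement
\[
\text{for all $z$, if $T(y,z)$ is well-founded then its rank is less than $\alpha$.}
\]
It says that $A_y=A^\alpha_y$. By the boundedness theorem \cite[31.2]{Kec}, if $A_y=[f(y)]_E$ is Borel, then $\Phi(y,\alpha)$ holds for some countable $\alpha$.

\begin{claim}
If $y_0$ is $\PP$-generic over $L[a]$ and $\Phi(y_0,\alpha)$ holds, then there is an initial segment $p$ of $y_0$ such that $\Phi(y,\alpha)$ holds for every $y\supseteq p$ which is $\PP$-generic over $L[a]$.
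\end{claim}

In any model where $\alpha$ is countable, $\Phi(y,\alpha)$ is $\Pi^1_2$ in $a$, $y$ and a code for $\alpha$, and its truth does not depend on the code. Let $H$ be generic over the universe $V$ for the collapse $\mathrm{Col}(\omega,\alpha)$. By Shoenfield absoluteness, $\Phi(y,\alpha)$ has the same truth value in $V$, in $V[H]$ and in $L[a,y][H]$. As $H$ may contain any given condition, we get for every $y\in Y$ that
\[
\Phi(y,\alpha)\iff L[a,y]\models\text{``$\mathrm{Col}(\omega,\alpha)$ forces $\Phi(y,\alpha)$''}.
\]
The right-hand side is a statement about $y$, $a$ and $\alpha$ evaluated in $L[a,y]$. It holds for $y_0$, so it is forced over $L[a]$ by some $p\subseteq y_0$. This proves the claim.

\smallskip
Suppose first that $[f(y_0)]_E$ is Borel for some $y_0$ which is $\PP$-generic over $L[a]$. Take $\alpha$ with $\Phi(y_0,\alpha)$, take $p$ as in the claim, and let $w\supseteq p$ be $\PP^*$-generic over $L[a]$. By Lemma \ref{generic}(2), every $h_w(x)$ is $\PP$-generic over $L[a]$, and it extends $p$. Therefore
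\[
E^{f\circ h_w}=\{(x,z)\mid(h_w(x),z)\in A^\alpha\}.
\]
So $f\circ h_w$ is a tame reduction of $R$ to $S$, and Theorem \ref{main}(1) gives exact universality.

Suppose instead that there is no such $y_0$, and let $w$ be any $\PP^*$-generic over $L[a]$. Then no value of $f\circ h_w$ has a Borel class. Let $j$ reduce equality on $\can$ to $R$. The Borel map $f\circ h_w\circ j$ sends distinct points to $E$-inequivalent points, and its range is the required partial transversal.
\end{proof}

\begin{theorem}\label{optimal}
Assume \eqref{C}. For an analytic equivalence relation $E$ the following are equivalent:
\begin{enumerate}[\quad(1)]
\item every pair $(S,E)$ with $S$ complete is exactly universal;
\item every pair $(S,E)$ with $S$ complete is invariantly universal;
\item $E$ does not have perfectly many non-Borel classes.
\end{enumerate}
Moreover, a given pair $(S,E)$ is exactly universal if and only if some complete analytic quasi-order has a reduction to $S$ all of whose values have Borel $E$-classes.
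\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2), (2)$\Rightarrow$(3) and (3)$\Rightarrow$(1) follow from Lemma \ref{exact}, Proposition \ref{negative} and Proposition \ref{dichotomy}, respectively. In the last assertion, necessity holds because exact copies are tame, and sufficiency is Proposition \ref{dichotomy}.
\end{proof}

Only (3)$\Rightarrow$(1) and the last sufficiency use \eqref{C}, and some such assumption is needed. The example below rests on the familiar failure of Borel approximation in $L$ (compare \cite{Fuj,Dru}).

\begin{theorem}\label{inL}
Assume $V=L$. There is a pair $(S,E)$ on a compact metrizable space which is not invariantly universal, although $S$ is complete and every $E$-class is a difference of two closed sets.
\end{theorem}

\begin{proof}
We first find a function $u\colon\can\to\can$ with coanalytic graph which is not Borel on any uncountable Borel set. The canonical well-order $\leq_L$ of $\can$ has countable initial segments, and the relation ``$e\in{}^\omega(\can)$ enumerates $\{y\mid y\leq_Lx\}$'' is $\Sigma^1_2$ \cite[Chapter 25]{Jec}. Write it as $\exists v\in\can\ \Theta(x,e,v)$ with $\Theta$ coanalytic. The Novikov--Kond\^o theorem \cite[36.14]{Kec} gives a total function $u(x)=(e(x),v(x))$ with coanalytic graph contained in $\Theta$. We identify its target space with $\can$.

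If $u$ were Borel on an uncountable Borel set $P$, then ${\leq_L}\res P$ would be Borel. By Fubini's theorem, this relation and its converse would both be null for the square of a nonatomic probability measure on $P$. This is impossible, as together they cover $P^2$.

Now let $Z=\can\times(\can\cup\{\infty\})$, with $\infty$ an isolated point, and put
\[
(x,v)\,E\,(x',v')\iff x=x'\wedge\bigl(v=v'\vee(v\neq u(x)\wedge v'\neq u(x))\bigr).
\]
This equivalence relation is analytic. It splits the fibre over $x$ into two classes, the point $(x,u(x))$ and the rest of the fibre. The set $K=\can\times\{\infty\}$ is a partial transversal. For $P\subseteq\can$, the saturation of $P\times\{\infty\}$ is the complement of the graph of $u\res P$ in $P\times(\can\cup\{\infty\})$. So no uncountable Borel subset of $K$ has Borel saturation, and Lemma \ref{obstruction} supplies $S$.
\end{proof}

In particular, case (c) of Proposition \ref{tame} cannot be extended in $\mathsf{ZFC}$ from closed classes to differences of closed sets. Combining Theorems \ref{optimal} and \ref{inL} we obtain the following.

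\begin{corollary}\label{independent}
If $\mathsf{ZFC}$ is consistent, it neither proves nor refutes that every pair $(S,E)$ with $S$ complete and all $E$-classes Borel is invariantly universal.
\end{corollary}

\section{Applications}\label{secapp}

No hypothesis beyond $\mathsf{ZFC}$ is used in this section.

\subsection{Morphism relations}

Isomorphism of countable structures is an orbit equivalence relation. By the Lopez-Escobar theorem \cite[16.8]{Kec}, its invariant Borel sets are the classes $Mod_\psi$ of models, with domain $\omega$, of $\mathcal L_{\omega_1\omega}$-sentences $\psi$. So Theorem \ref{main} reads as follows.

\begin{corollary}\label{structures}
Let $S$ be a complete analytic quasi-order on $Mod_\varphi$ which contains isomorphism. For every analytic quasi-order $R$ on $X$ there are a sentence $\psi$ with $Mod_\psi\subseteq Mod_\varphi$ and a reduction $f\colon X\to Mod_\psi$ of $R$ to $S$ such that every element of $Mod_\psi$ is isomorphic to $f(x)$ for exactly one $x$. In particular $R\sim_B S\res Mod_\psi$.
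\end{corollary}

For example, the following relations are known to be complete, and are therefore invariantly universal with respect to isomorphism:
\begin{itemize}
\item embeddability between countable torsion-free abelian groups \cite{CT};
\item pure embeddability between countable torsion-free abelian groups \cite{PS};
\item elementary embeddability between countable graphs \cite{Rsg}.
\end{itemize}

Isometry of Polish metric spaces reduces to an orbit equivalence relation \cite{GK}. As recalled in \cite[\S\S5.6--5.7]{CMM}, so do linear isometry of separable Banach spaces and homeomorphism of compact metrizable spaces. Hence every complete analytic quasi-order containing one of these relations is invariantly universal with respect to it. The invariant universality results of \cite[Section 5]{CMM}, and those for countable structures in \cite{CM,BCM,GP}, now follow from the corresponding completeness results alone.

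\subsection{Changing the equivalence relation}

Taking $E$ to be equality in Theorem \ref{main} answers \cite[Question 6.1]{CMM} affirmatively.

\begin{corollary}
If $S$ is a complete analytic quasi-order, then $(S,=)$ is invariantly universal. In fact, every analytic quasi-order is Borel isomorphic to the restriction of $S$ to a Borel set.
\end{corollary}

Question 6.2 of \cite{CMM} asks whether the invariant universality of $(S,F)$ passes to every pair $(S,E)$ with $E\leq_BF$.

\begin{theorem}
It does if $F$ is generically tame. In general it does not, even if $E$ and $F$ are Borel isomorphic.
\end{theorem}

\begin{proof}
In the first case $S$ is complete and $E$ is generically tame, so Theorem \ref{main} applies.

For the counterexample, fix an analytic non-Borel set $A\subseteq\can$, and define $D$ on $Z=\can\times\can$ by
\[
(x,v)\,D\,(x',v')\iff x=x'\wedge(v=v'\vee v,v'\in A).
\]
This relation has perfectly many non-Borel classes. Let $S_0\supseteq D$ be given by Proposition \ref{negative}. Take two disjoint copies $Z_0,Z_1$ of $Z$. Let $S$ be $S_0$ on $Z_0$ and the full relation on $Z_1$, with points of different copies incomparable. Let $E$ be $D$ on $Z_0$ and equality on $Z_1$, and let $F$ be equality on $Z_0$ and $D$ on $Z_1$. Exchanging the copies is a Borel isomorphism between $E$ and $F$.

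The pair $(S,F)$ is invariantly universal by Corollary \ref{local}, applied to $Z_0$. On the other hand, a Borel set $B$ with $S\res B\sim_B{\leq_\RR}$ must be contained in $Z_0$, so it is not $E$-invariant by the choice of $S_0$.
\end{proof}

\subsection{Homomorphisms between graphs}

Question 6.4 of \cite{CMM} asks, among other things, for a natural complete morphism relation $S$ such that $(S,E_S)$ is not invariantly universal. The existence of joins is an obstruction.

\begin{lemma}\label{join}
Let $S$ be an analytic quasi-order on $Z$, and suppose that there is a Borel operation $\oplus$ on $Z$ such that $z\oplus z'$ is always a least upper bound of $z$ and $z'$. If $B$ is an $E_S$-invariant Borel set and $S\res B$ is symmetric, then $S\res B$ is Borel.
\end{lemma}

\begin{proof}
We show that for $z,z'\in B$ we have $z\,S\,z'$ if and only if $z\oplus z'\in B$. If $z\,S\,z'$, then $z\oplus z'$ is $E_S$-equivalent to $z'$, so it lies in $B$. If $z\oplus z'\in B$, then $z'\,S\,(z\oplus z')$ gives $(z\oplus z')\,S\,z'$ by symmetry. Since $z\,S\,(z\oplus z')$, it follows that $z\,S\,z'$.
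\end{proof}

For graphs $G,H$ on $\omega$, write $G\preceq H$ if some map sends adjacent vertices of $G$ to adjacent vertices of $H$. This quasi-order is complete \cite{LR}.

\begin{theorem}\label{hom}
The pair $(\preceq,\cong)$ is invariantly universal, but $(\preceq,E_\preceq)$ is not.
\end{theorem}

\begin{proof}
The first assertion is an instance of Corollary \ref{structures}; compare \cite{FM}. For the second, disjoint union satisfies the hypothesis of Lemma \ref{join}. Hence no analytic non-Borel equivalence relation is bireducible with the restriction of $\preceq$ to an $E_\preceq$-invariant Borel set.
\end{proof}

This also bears on \cite[Question 6.3]{CMM}, which asks for a natural pair that is complete but not invariantly universal. Homomorphism together with homomorphic equivalence is such a pair. In the typical situation envisaged there, $E$ is the isomorphism relation associated with $S$. Theorem \ref{main} shows that there is then no example as long as this isomorphism relation reduces to an orbit equivalence relation.

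\section{Open problems}

Theorem \ref{main}(1) characterizes exact universality, which is stronger than invariant universality. Indeed, a pair $(S,E_S)$ is never exactly universal, as it can only contain exact copies of partial orders, whereas the introduction of \cite{CMM} exhibits an invariantly universal pair of this form. Lemma \ref{join} does not apply to embeddability, and we have not settled the following part of \cite[Question 6.4]{CMM}.

\begin{question}
Is embeddability between countable graphs invariantly universal when paired with bi-embeddability?
\end{question}

The statement in Corollary \ref{independent} follows from \eqref{C} and fails in $L$, but we do not know its exact strength.

\begin{question}
Is there a familiar regularity property of projective sets which is equivalent to the invariant universality of all pairs $(S,E)$ with $S$ complete and all $E$-classes Borel?
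\end{question}

\end{document}
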